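\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Lorentzian metrics with recurrent curvature of higher order and a proof of
Senovilla's conjecture on $k$-recurrent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Introduction.}
Let $(M^n,g)$ be a smooth connected pseudo-Riemannian manifold with Levi-Civita connection $\nabla$ and curvature tensor $R$. The metric is called \emph{$k$-recurrent}, $k\ge2$, if for some smooth $(0,k)$-tensor $t$
\begin{equation}\label{rec}
\nabla^kR=t\otimes R .
\end{equation}
It is called \emph{recurrent} if $\nabla R=\psi\otimes R$ for a $1$-form $\psi$ defined on the set where $R\ne0$.

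Recurrent metrics were introduced by Ruse and described by Walker \cite{Wa}. Equation \eqref{rec} with $k=2$ goes back to Lichnerowicz \cite{Li}. It was later studied in general relativity, for example by McLenaghan and Thompson \cite{MT}. Surveys which also discuss higher orders are \cite{Ka,S2}.

The special case $t=0$ has a history of its own. A Riemannian metric with $\nabla^kR=0$ is locally symmetric, by Nomizu and Ozeki \cite{NO} and Tanno \cite{Ta}. This fails for Lorentzian metrics. Those with $\nabla^2R=0$ were found by Blanco, S\'anchez and Senovilla \cite{BSS} and by Alekseevsky and Galaev \cite{AG}, and those with $\nabla^3R=0$ by Galaev \cite{Ga}.

For arbitrary $t$ and $k$, Senovilla conjectured \cite[Conjecture 2]{S1} that a simply connected $k$-recurrent Lorentzian manifold is recurrent unless it has a recurrent null vector field, that is, a parallel field of null lines. Very recently he solved the Riemannian problem \cite[Theorem 5.4]{S3}: a $k$-recurrent Riemannian metric is locally symmetric or is locally the product of a surface and a flat space.

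We prove the conjecture. We also treat the metrics that it leaves aside, and determine all Lorentzian solutions of \eqref{rec} with $\nabla^kR\not\equiv0$ that are not recurrent, for every $k$ and $n$.

\begin{Th}\label{main}
Let $g$ be a Lorentzian metric satisfying \eqref{rec} on a connected manifold $M^n$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $\nabla^kR\equiv0$;
\item[(b)] $g$ is recurrent;
\item[(c)] the universal cover of $M$ has a parallel null vector field, and near every point of $M$ there are coordinates in which $t=\tau(u)\,du^{\otimes k}$ and $g$ is the plane wave
\begin{equation}\label{wave}
g=2\,du\,dv+\sum_{i,j=1}^{n-2}A_{ij}(u)x_ix_j\,du^2+\sum_{i=1}^{n-2}dx_i^2,
\qquad \frac{d^kA}{du^k}=\tau(u)A ,
\end{equation}
where $A(u)$ is a symmetric matrix.
\end{itemize}
Conversely, every metric \eqref{wave} satisfies \eqref{rec}.
\end{Th}

\begin{Cor}\label{conj}
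Let $(M,g)$ be a simply connected $k$-recurrent Lorentzian manifold with no parallel field of null lines. Then $g$ is locally symmetric or is locally the product of a Riemannian surface and a flat space. In particular, $g$ is recurrent.
\end{Cor}

Neither completeness nor analyticity is assumed. We do not classify the metrics in case (a). At the end of the paper we extend the Riemannian result of \cite{S3} to metrics of any signature with non-nilpotent curvature operator, and show that Theorem \ref{main} is false in signature $(2,2)$.

The main idea comes from Matveev's proof \cite{Ma} of the pseudo-Riemannian Gallot--Tanno theorem. One restricts the equation to the geodesics on which its lower order terms vanish, and the solution becomes a polynomial. In \cite{Ma} these are the null geodesics, and compactness forces the polynomial to be constant. We use the geodesics tangent to the kernel of $R$. Compactness is replaced by the second Bianchi identity: it expresses $R$ along such a geodesic as a rational function, which therefore cannot have poles (Lemma \ref{nil}). Lemmas \ref{line} and \ref{pp} rest on similar comparisons. The identities behind Lemma \ref{slot} are classical \cite{Wa,Li}. So is the splitting tensor of the kernel of $R$, see for example \cite{Sz}. \\[.1cm]

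{\bf Proof of Theorem \ref{main}.}
We use $g$ to identify vectors with covectors, and bivectors with $2$-forms and with skew operators. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,Z')=g(R(X,Y)Z,Z')$. The rank of $R$ is its rank as a bilinear form on bivectors, and $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$. The direction of differentiation is the first argument of $\nabla S$. By $R\cdot S$ we denote the tensor $(X,Y)\mapsto R(X,Y)\cdot S$. It is the alternation of $\nabla^2S$, so the iterate $(R\,\cdot)^jS$ is an alternation of $\nabla^{2j}S$.

We recall the standard facts on pp-waves, see for example \cite{GL}. If $p$ is a parallel null vector field and $R(Y,Z)=0$ for all $Y,Z\perp p$, then locally $p=du$ and
\begin{equation}\label{brink}
g=2\,du\,dv+2H(u,x)\,du^2+\sum dx_i^2,\qquad
R=\sum H_{ij}\,(du\wedge dx_i)\otimes(du\wedge dx_j).
\end{equation}
Indices of $H$ denote derivatives in $x$. We have $\nabla du=0$ and $\nabla dx_i=H_i\,du\otimes du$, so the forms $du\wedge dx_i$ are parallel. This gives the converse statement of the theorem. If all $H_{ijl}$ vanish, a change of coordinates removes the terms of $H$ of degree $\le1$ in $x$.

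Let $\W$ be the pointwise span of the tensors $\nabla^jR(X_1,\dots,X_j)$, $0\le j<k$.

\begin{Lemma}\label{par}
$\W$ is a parallel subbundle. If $R=0$ or $\nabla R=\psi\otimes R$ on a nonempty open set, then $\W$ has rank at most one and $g$ is recurrent on $M$.
\end{Lemma}

{\bf Proof.} Let $\lambda$ be a linear functional on curvature tensors that is parallel along a curve. By \eqref{rec}, the tensors $\lambda(\nabla^jR)$, $j<k$, satisfy a homogeneous linear system of ODE along the curve. If they vanish at one point, they vanish at all points. Hence $\W$ is parallel. The second claim follows, since the rank of $\W$ can be computed at any point. Lemma \ref{par} is proved. \\[.1cm]

At a point where $R\ne0$ we put
$$D=\{\theta:\ \theta\wedge R(\cdot,\cdot,Z,Z')=0\ \text{ for all }Z,Z'\},\qquad \N=\{X:\ R(X,\cdot)=0\}.$$
A covector $\theta\ne0$ lies in $D$ if and only if $R(Y,Z)=0$ for all $Y,Z\in\ker\theta$. In this case
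\begin{equation}\label{form}
R=\sum a_{ij}\,(\theta\wedge e^i)\otimes(\theta\wedge e^j),
\end{equation}
where $a=\sum a_{ij}e^i\otimes e^j$ is the symmetric form on $\ker\theta$ given by $a(Y,Z)=R(q,Y,q,Z)$, for any $q$ with $\theta(q)=1$. We have $\rank R=\rank a$ and $\N=\ker a\subset\ker\theta$. If $\rank R\ge2$, then $D$ is the line spanned by $\theta$. If $\rank R=1$, then $R=\pm\Omega\otimes\Omega$ for a decomposable $2$-form $\Omega$, the space $D$ is the plane of $\Omega$, and $\N=D^\perp$.

\begin{Lemma}\label{slot}
On the set where $R\neq0$, all covectors $t(X_1,\dots,X_{k-1},\cdot)$ lie in $D$, and $(R\,\cdot)^kR=0$.
\end{Lemma}

{\bf Proof.} The first claim is the second Bianchi identity, differentiated $k-1$ times. Next, put $Q=R\cdot R$. For every bivector $\beta$ we have Walker's identity $Q(\beta,\beta,\beta)=0$, because $[R(\beta),\beta]$ is orthogonal to $R(\beta)$. By \eqref{rec}, $\nabla^{k-2}Q=t'\otimes R$, where $t'$ is the alternation of $t$ in its last two arguments. Thus $t'(\dots,\beta)R(\beta,\beta)=0$ for all $\beta$, which gives $t'=0$. Hence $\nabla^{k-2}Q=0$, and so $(R\,\cdot)^{k-1}Q=0$. Lemma \ref{slot} is proved.

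\begin{Lemma}\label{alg}
At a point where $t\otimes R\ne0$, the tensor $R$ has one of two types:
\begin{itemize}
\item[(P)] $R=\pm\Omega\otimes\Omega$, and the plane $D$ is nondegenerate;
\item[(N)] $R=\sum a_{ij}(p\w e^i)\otimes(p\wedge e^j)$, where $p$ is null and all $e^i$ are orthogonal to $p$.
\end{itemize}
\end{Lemma}

{\bf Proof.} By Lemma \ref{slot}, $R$ has the form \eqref{form} and belongs to the set $\mathcal Z$ of complex curvature tensors with $(R\,\cdot)^kR=0$. This set is a closed cone, invariant under the complex orthogonal group. We use two observations.

(i) If $A=R(\beta)$ is proportional to $\beta$, then $A\cdot\beta=0$, and therefore
\begin{equation}\label{power}
\bigl((R\,\cdot)^jS\bigr)(\beta,\dots,\beta)=A^j\cdot S
\end{equation}
for every tensor $S$. If moreover $A$ is semisimple and $R\in\mathcal Z$, then $A\cdot R=0$.

(ii) If $R'\ne0$ and an operator $A=R'(\beta)$ satisfies $A\cdot R'=cR'$ with $c\neq0$, then $R'\notin\mathcal Z$. Indeed, $S_j=(R'\,\cdot)^jR'$ is an equivariant homogeneous polynomial of degree $j+1$ in $R'$. So $S_{j+1}(\beta)=A\cdot S_j=(j+1)cS_j$, and no $S_j$ vanishes.

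If $\rank R=1$, we have type (P) or (N) according to whether $D$ is nondegenerate or degenerate. Assume $\rank R\ge2$.

Let $\theta$ be non-null, and view $a$ as a self-adjoint operator on $\theta^\perp$. Suppose it has a non-null complex eigenvector $Y$ with nonzero eigenvalue. By (i), $\theta\wedge Y$ annihilates $R$. It then preserves the line $D$ spanned by $\theta$, which is false. Suppose next that $a$ has a nonzero eigenvalue all of whose eigenvectors are null. This eigenvalue is multiple, so the semisimple part $a_s$ of $a$ has rank $\ge2$. By rescaling the basis vectors of each Jordan block one sees that $a_s$ lies in the closure of the complex orthogonal orbit of $a$. So the previous argument applies to $a_s$ and gives a contradiction.

Thus $a$ is nilpotent of rank $\ge2$. In Lorentzian signature this means that $\theta$ is spacelike, say of unit length, and $a=p\odot e$, where $p$ is null and $e\perp p$ is a unit vector. Then $R=(\theta\wedge p)\odot(\theta\wedge e)$. We rotate the plane of $\theta,e$ by a large imaginary angle and rescale. In the limit we get $R'=((\theta+ie)\wedge p)\odot(\theta\wedge e)\in\mathcal Z$, contrary to (ii) with $A=\theta\wedge e$.

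Hence $\theta$ is null. Take a null vector $q$ with $\theta(q)=1$ and write
$$R=c\,(\theta\wedge q)\otimes(\theta\wedge q)+(\theta\wedge q)\odot(\theta\wedge e)+\sum a'_{ij}(\theta\wedge e^i)\otimes(\theta\wedge e^j),\qquad e,e^i\perp\theta,q .$$
The three terms have weights $0,1,2$ with respect to the boost $\theta\wedge q$. If $c\ne0$, we can change $q$ so that $e=0$. Then (i) with $\beta=\theta\wedge q$ gives $a'=0$, and $\rank R=1$. If $c=0$ and $e\neq0$, boosting and rescaling shows that the second term lies in $\mathcal Z$, contrary to (ii) with $A=\theta\wedge q$. So $c=0$ and $e=0$, which is type (N). Lemma \ref{alg} is proved. \\[.1cm]

From now on we assume that neither (a) nor (b) holds. Let $M_0$ be the open set of points at which $t\otimes R\neq0$ and some $\nabla_YR$ is not a multiple of $R$. By Lemma \ref{par}, $M_0$ is dense in the nonempty set $\{t\neq0\}$. In Lemmas \ref{nil}--\ref{pp} we work on an arbitrary nonempty open subset of $M_0$, which we shrink whenever convenient. In particular we assume that $\rank R$ is constant, so $D$ and $\N$ are smooth.

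For a section $X$ of $\N$, the second Bianchi identity gives
\begin{equation}\label{bianchi}
(\nabla_XR)(Y,Z)=-R(\nabla_YX,Z)-R(Y,\nabla_ZX).
\end{equation}
Applying both sides to another section $X'$ of $\N$, we get $\nabla_XX'\in\N$. So $\N$ is totally geodesic, and the \emph{splitting tensor} $C_XY=\nabla_YX \bmod\N$ is an operator on $TM/\N$ that depends linearly on $X\in\N$.

\begin{Lemma}\label{nil}
Every operator $C_X$ is nilpotent.
\end{Lemma}

{\bf Proof.} Let $\gamma(s)$ be the geodesic with $\dot\gamma(0)=X$. It is tangent to $\N$. We work in a parallel frame along $\gamma$. Since $D$ annihilates $\N$, Lemma \ref{slot} gives $t(\dot\gamma,\dots,\dot\gamma)=0$. By \eqref{rec}, $\frac{d^k}{ds^k}R(s)=0$, so $R(s)$ is a polynomial.

Since $R(\dot\gamma,\cdot)=0$, the operator $C=C_{\dot\gamma}$ satisfies $\dot C=-C^2$. Hence $C=C_X(1+sC_X)^{-1}$, and \eqref{bianchi} integrates to
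$$R(s)(Y+sC_XY,\ Z+sC_XZ)=R(0)(Y,Z).$$
This is an identity of polynomials, so it holds for all complex $s$. If $C_XY=\mu Y$ with $\mu\in\mathbb C\setminus\{0\}$, we put $s=-1/\mu$ and get $R(0)(Y,\cdot)=0$. That is, $Y=0$ modulo $\N$. Lemma \ref{nil} is proved. \\[.1cm]

Suppose that $\rank R=1$. Then $(\nabla_Y\Omega)(X,Z)=-\Omega(C_XY,Z)$ for $X\in\N$. So at a point of $M_0$ not all $C_X$ vanish. A linear space of nilpotent $2\times2$ matrices has dimension at most one, and therefore
\begin{equation}\label{C}
C_XY=c(X)\,\theta(Y)\,w_0,\qquad \theta(w_0)=0,
\end{equation}
with nonzero $c\in\N^*$, $\theta\in D$ and $w_0\in TM/\N$. By \eqref{bianchi}, $\nabla_XR=-(\tr C_X)R=0$.

\begin{Lemma}\label{noP}
Type {\rm(P)} does not occur.
\end{Lemma}

{\bf Proof.} For type (P), the operator $A=R(\Omega)$ is a nonzero multiple of $\Omega$. It is semisimple, invertible on $D$ and zero on $\N$, and $A\cdot R=0$. Write $k=2j+m$ with $m\in\{1,2\}$. By \eqref{rec} and \eqref{power}, $A^j\cdot\nabla^mR$ lies in the $A$-invariant subspace $(T^*M)^{\otimes m}\otimes R$. By semisimplicity, so does $A\cdot\nabla^mR$.

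Take $X\in\N$ with $c(X)\ne0$. Insertion of $X$ commutes with $A$ and annihilates $R$. Hence $A$ annihilates the first of the following tensors if $m=1$, and the second if $m=2$:
\begin{align*}
(\nabla_YR)(X,Z,\cdot,\cdot)&=\mp\Omega(C_XY,Z)\,\Omega,\\
(\nabla^2_{Y,Y'}R)(X,Z,X,Z')&=\pm\bigl(\Omega(C_XY,Z)\,\Omega(C_XY',Z')+\Omega(C_XY',Z)\,\Omega(C_XY,Z')\bigr).
\end{align*}
By \eqref{C}, these are nonzero multiples of $\theta^{\otimes2}\otimes\Omega$ and $\theta^{\otimes4}$. In both cases we get $A\theta=0$, a contradiction. Lemma \ref{noP} is proved. \\[.1cm]

Thus $R$ has type (N). The null vector $p$ spans $D\cap D^\perp$, and we choose it smoothly.

\begin{Lemma}\label{fol}
Put $\theta=p$ if $\rank R\ge2$, and take $\theta$ from \eqref{C} if $\rank R=1$. Then $\nabla_Y\theta$ is proportional to $\theta$ for all $Y\in\ker\theta$. Moreover, $\nabla_pR=0$.
\end{Lemma}

{\bf Proof.} Let $\rank R=1$, and complete $\theta$ to a basis $\theta,\nu$ of $D$ with $\nu(w_0)=1$. For $X\in\N$, formula \eqref{C} gives
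\begin{equation}\label{rot}
(\nabla_Y\theta)(X)=0,\qquad(\nabla_Y\nu)(X)=-c(X)\theta(Y).
\end{equation}
So $\nabla\theta=\alpha\otimes\theta+\beta\otimes\nu$ for some $1$-forms $\alpha,\beta$. The equality $(R(Y,Z)\theta)(X)=0$ now reads $c(X)\,\beta\wedge\theta=0$, so $\beta$ vanishes on $\ker\theta$. We have already seen that $\nabla_XR=0$ for all $X\in\N$.

Let $\rank R\ge2$. We view $a$ as a symmetric operator on the Euclidean space $E=p^\perp/p$. For $Y\in p^\perp$, let $BY\in E$ be the class of $\nabla_Yp$. We must show that $B=0$. Take $q$ with $p(q)=1$. The second Bianchi identity for $q$ and $Y,Y'\in p^\perp$, with the two remaining arguments in $p^\perp$, gives
\begin{equation}\label{Ba}
BY\wedge aY'=BY'\wedge aY .
\end{equation}
As $\rank a\ge2$, it follows that $B$ vanishes on $\ker a$. Taking the exterior product with $aY$, we also see that $B$ takes values in $\im a$. On $\im a\cong p^\perp/\N$ it coincides with $C_p$, so $B$ is nilpotent. Further, \eqref{bianchi} gives $(\nabla_pR)(q,Y,q,Z)=-a(BY,Z)$, so $a(BY,Z)$ is symmetric in $Y,Z$.

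If $B\ne0$, choose $Y$ such that $Y'=BY\neq0$ and $BY'=0$. By \eqref{Ba}, $aY'$ is proportional to $Y'$. By symmetry, $a(Y',Y')=a(BY',Y)=0$. Thus $Y'\in\ker a\cap\im a=0$, a contradiction. So $B=0$, and then \eqref{bianchi} gives $\nabla_pR=0$. Lemma \ref{fol} is proved.

\begin{Lemma}\label{line}
The line spanned by $p$ is parallel.
\end{Lemma}

{\bf Proof.} By Lemma \ref{fol}, $\ker\theta$ is tangent to a foliation by totally geodesic hypersurfaces $u=\mathrm{const}$. Since $\theta\in D$, the bundle $TM$ is flat along the leaves. So every tensor given along a transversal curve extends to a leafwise parallel field. We normalize $\theta$ to be leafwise parallel and write $\theta=\phi\,du$ and $\nabla\theta=du\otimes\theta'$. Computing $d\theta$ in two ways, we get
\begin{equation}\label{phi}
Y(\phi)=-\theta'(Y)\qquad\text{for }Y\in\ker\theta .
\end{equation}
If $\rank R=1$, then $D$ is leafwise parallel by \eqref{rot}, and hence so are $\N$ and the lines spanned by $R$ and $p$.

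Suppose the lemma is false. After shrinking, we are in one of two cases.
\begin{itemize}
\item[(A)] $\theta=p$, and $\theta'$ is nowhere proportional to $p$. We put $X=p$.
\item[(B)] $\rank R=1$, and $\theta$ is spacelike, say of unit length. We take for $X$ a leafwise parallel section of $\N$ with $c(X)\neq0$.
\end{itemize}
In both cases $\nabla_XR=0$ and $\nabla X=du\otimes w$, where $w$ is tangent to the leaves and independent of $X$. The field $w$ is leafwise parallel, since $R(\cdot,\cdot)X=0$. By \eqref{phi}, $X(\phi)=\theta(w)=0$. We choose coordinates $u,s,y,\dots$ such that $\partial_s=X$, $\partial_y=w$, and all coordinate fields except $V=\partial_u$ are leafwise parallel. We put $\Lambda=\phi^{-1}\nabla_w$.

We first expand the derivatives of $R$ in powers of $s$. Call a tensor field $S$ \emph{basic} if $\nabla_XS=0$. Since $R(X,\cdot)=0$, covariant derivatives of basic tensors along coordinate fields are basic. Since $\nabla_XV=w$, the field $q=(V-sw)/\phi$ is basic. It satisfies $\theta(q)=1$ and $ds(q)=0$, so $ds$ is basic as well. For basic $S$, define a basic tensor $\nabla^0S$ by $\nabla^0_qS=\phi^{-1}\nabla_VS$ and $\nabla_Y^0S=\nabla_YS$ for $Y\in\ker\theta$. Then
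\begin{equation}\label{expand}
\nabla(s^mS)=-s^{m+1}\,\theta\otimes\Lambda S+s^m\,\nabla^0S+ms^{m-1}\,ds\otimes S .
\end{equation}
Hence $\nabla^jR$ is a polynomial in $s$ of degree $\le j$ with basic coefficients. Its coefficient of $s^j$ is $(-\theta)^{\otimes j}\otimes\Lambda^jR$.

As $R(X,Y)=0$, we have $\nabla^{k+1}R(X,Y,\dots)=\nabla^{k+1}R(Y,X,\dots)$. By \eqref{rec} and $\nabla_XR=0$, this shows that $t(X,\dots)\nabla_YR$ is a multiple of $R$ for all $Y$. On $M_0$ it follows that $t(X,\dots)=0$, so $\nabla^{k-1}R$ is basic. Taking the coefficient of $s^{k-1}$ in $\nabla^{k-1}R$, and that of $s$ in $\nabla^{k-1}R(w,\dots,w,\cdot)=\nabla_w^{k-2}\nabla R$, we obtain
\begin{equation}\label{two}
\Lambda^{k-1}R=0,\qquad \nabla_w^{k-2}\Lambda R=0 .
\end{equation}

Next we choose a leafwise parallel linear functional $\lambda$ on curvature tensors such that $\lambda(R)\equiv0$ and $f:=\lambda(\nabla_VR)\ne0$. If $\rank R=1$, it exists by the definition of $M_0$, because the line of $R$ is leafwise parallel. If $\rank R\ge2$, we are in case (A), and $w$ is spacelike. We then take leafwise parallel fields $q_0,Y,Z$ with $p(q_0)=1$, $Y,Z\perp p$, $Z\perp w$ and $a(Y,Z)\ne0$, and put $\lambda(R')=R'(q_0,Y,w,Z)$. This gives $f=g(w,w)\,a(Y,Z)$.

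The tensors $\Lambda^jR$ are annihilated by $\lambda$. They have the form (N), with the same $p$ as $R$. So they are also annihilated by $R(V,w)$, which lies in the abelian algebra $p\wedge p^\perp$. By induction,
$$\lambda(\nabla_V\Lambda^jR)=\Lambda^jf ,$$
and in particular $\Lambda^{k-1}f=0$ by \eqref{two}. By \eqref{expand}, the coefficient of $s^{k-1}$ in $\nabla^kR$ is, up to sign,
$$\sum_{j=0}^{k-1}\theta^{\otimes(k-1-j)}\otimes\Lambda^{k-1-j}\nabla^0\bigl(\theta^{\otimes j}\otimes\Lambda^jR\bigr).$$
By \eqref{rec}, it is annihilated by $\lambda$, applied to the last four arguments. Since $\Lambda y=\phi^{-1}$, this says that
$$0=\sum_{j=0}^{k-1}\Lambda^{k-1-j}\bigl(\phi^{-1}\Lambda^jf\bigr)=\Lambda^k(yf)-y\Lambda^kf=\Lambda^k(yf).$$
On an integral curve of $w$, introduce a parameter $\rho$ by $d\rho=\phi\,dy$, so that $\Lambda=d/d\rho$. We have shown that $f$ and $yf$ are polynomials in $\rho$. Thus \emph{$y$ is a rational function of $\rho$.}

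In case (A), $\theta'=w$, and by \eqref{phi} the derivative $\phi_y=-g(w,w)$ is a nonzero constant along the curve. So $\rho$ is a polynomial of degree two in $y$, and $y$ cannot be rational in $\rho$.

In case (B), $w\notin\N$, so $K=R(w,\theta,\theta,w)\ne0$. From \eqref{phi} and $\nabla_w\theta'=R(w,V)\theta$ we get $\phi_{yy}=-K\phi$. Equivalently,
$$\frac{d^2(\phi^2)}{d\rho^2}=-2K .$$
By \eqref{two}, $K$ is a polynomial in $\rho$, and hence so is $\phi^2$. Since $1/\phi=dy/d\rho$ is rational, $\phi$ itself is a polynomial in $\rho$, of some degree $m\ge1$. The derivative of a rational function has no simple poles, so $m\ge2$. Then $y(\rho)$ stays bounded as $\rho\to\infty$. By \eqref{two}, $dK/d\rho$ is a polynomial in $y$, so it stays bounded too. But its degree in $\rho$ is $2m-3\ge1$, a contradiction. Lemma \ref{line} is proved. \\[.1cm]

Since $R(\cdot,\cdot)p=0$, we can now rescale $p$ to be parallel. So $g$ has the form \eqref{brink} on a coordinate box.

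\begin{Lemma}\label{pp}
The function $H$ is a polynomial of degree at most two in $x$.
\end{Lemma}

{\bf Proof.} Let $h=(H_{ij})$, regarded as a matrix-valued function. Equation \eqref{rec} reads $\nabla^kh=t\otimes h$. The geodesics with $\dot u=1$ satisfy $\ddot x_i=H_i$. Restricting to them, we see that
\begin{equation}\label{L}
L^kh\ \text{ is proportional to }h,\qquad\text{where }\ L=\partial_u+\sum\dot x_i\partial_{x_i}+\sum H_i\partial_{\dot x_i}.
\end{equation}

We first show that $H$ is a polynomial in $x$. If $\rank R\ge2$, then $t(\dots,Y)=0$ for $Y\perp p$ by Lemma \ref{slot}. The forms $dx_l$ are parallel modulo $du$, so the functions $H_{ijl}$ satisfy
\begin{equation}\label{third}
\nabla^{k-1}H_{ijl}=0,
\end{equation}
and the claim follows. If $\rank R=1$, then \eqref{rot} shows that $\theta$ is proportional to $p$. So $h=K(u,x)\,\nu(u)\otimes\nu(u)$ with a unit vector $\nu\in\mathbb R^{n-2}$, and $\nu'\ne0$ on $M_0$. All derivatives of $\partial_uh$ of order $k-1$ in $x$ are components of $\nabla^kh$, and so are multiples of $\nu\otimes\nu$. Looking at the coefficient of $\nu\odot\nu'$, we see that $K$ is a polynomial in $x$.

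We may assume that the degree $d$ of $H$ in $x$ does not depend on $u$. Suppose $d\ge3$, and let $G$ be the homogeneous part of $H$ of degree $d$. Give $u,x,\dot x$ the weights $0,2,d$. The operator $L_0=\sum\dot x_i\partial_{x_i}+\sum G_i\partial_{\dot x_i}$ raises the weight by $d-2$, and $L-L_0$ raises it by less.

Fix $u$, and let $e$ be a maximum point of $|G|$ on the unit sphere. Then $\operatorname{grad}G(e)$ is a nonzero multiple of $e$. So the equation $\ddot x=\operatorname{grad}G(x)$ has a solution $x(s)=b\,s^{-2/(d-2)}e$ with $b\in\mathbb C\setminus\{0\}$. A negative power of $s$ is not a polynomial. Hence, for every homogeneous polynomial $F(x)$ of positive degree,
\begin{equation}\label{never}
F(e)\ne0\quad\Longrightarrow\quad L_0^jF\neq0\ \text{ along this solution, for all }j\ge0 .
\end{equation}

We claim that
\begin{equation}\label{hK}
h=K(u,x)\,\nu(u)\otimes\nu(u)+A(u),
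\end{equation}
where $|\nu|=1$, and $G$ is a multiple of $\langle\nu,x\rangle^d$. For rank one this is clear. Let $\rank R\ge2$. The terms of highest weight in \eqref{third} give $L_0^{k-1}\partial_e^3G=0$, so $d=3$ by \eqref{never}. The Hessian $G''(x)$ is then linear in $x$. Let $P$ be the orthogonal complement of the kernel of $x\mapsto G''(x)$. The space $P$ contains $e$, the values of $\operatorname{grad}G$, and the images of all matrices $G''(x)$. We must show that $\dim P=1$. We let $x,\dot x$ range over $P$.

If $k=2$, the terms of highest weight in \eqref{L} show that $G''(\operatorname{grad}G(x))$ is proportional to $G''(x)$. So $\operatorname{grad}G(x)$ is proportional to $x$. The nonzero odd function $G$ is then locally constant on the unit sphere of $P$, and $\dim P=1$.

Let $k\ge3$. By \eqref{brink}, $R\cdot dh=\sum_{i,l}H_{il}\,\partial_{x_l}h\ (dx_i\wedge du)\otimes du$. Since $\nabla^{k-3}(R\cdot dh)$ is an alternation of $\nabla^kh$, each matrix $L^{k-3}\bigl(\sum_lH_{il}\partial_{x_l}h\bigr)$ is proportional to $h$. Put $z=L_0^{k-3}x$. This is a polynomial with values in $P$, nonzero by \eqref{never}. The terms of highest weight show that every column of $G''(z)$ is proportional to $x$. So for generic $x,\dot x\in P$, the symmetric matrix $G''(z)$ is a nonzero multiple of $x\otimes x$. Thus $G''(P)$ contains the symmetric square of $P$, and again $\dim P=1$. This proves \eqref{hK}.

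The leading part $K_0$ of $K$ is a nonzero multiple of $\langle\nu,x\rangle^{d-2}$. It has weight $2(d-2)$, and \eqref{never} applies to it. Fix $u_0$ and a linear functional $\lambda$ on matrices that annihilates $\nu(u_0)\otimes\nu(u_0)$. By \eqref{L},
$$\tr h\cdot L^k\lambda(h)=\lambda(h)\cdot L^k\tr h .$$
At $u=u_0$, the right side has weight at most $(k+2)(d-2)$. The part of the left side of weight $(k+3)(d-2)$ is $k\,\lambda(\nu\odot\nu')\,K_0\,L_0^{k-1}K_0$. Hence $\lambda(\nu\odot\nu')=0$ at $u_0$. As $u_0$ and $\lambda$ are arbitrary, $\nu$ is constant.

Now $\lambda(h)$ depends on $u$ only. So the left side has weight at most $2(d-2)$, while the right side contains the term $\lambda(h)L_0^kK_0$ of higher weight. Therefore $\lambda(h)=0$ for all $\lambda$, and $h$ is a multiple of the constant matrix $\nu\otimes\nu$. This contradicts the definition of $M_0$. Lemma \ref{pp} is proved. \\[.1cm]

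It remains to pass from an open subset to all of $M$. We may assume that $M$ is simply connected. We have shown that near every point of a dense subset of $\{t\ne0\}$ the metric is \eqref{brink} with $H_{ijl}=0$. Fix such a point $o$. All tensors in $\W_o$ have the form (N) with respect to $p(o)$. By Lemma \ref{par} and the Ambrose--Singer theorem, the holonomy algebra annihilates $p(o)$. So $p$ extends to a parallel null vector field on $M$, and $\W$ has the form (N) with respect to $p$ everywhere. Thus $g$ has the form \eqref{brink} near every point.

On the dense subset of $\{t\ne0\}$ just mentioned, $t$ is a multiple of $p^{\otimes k}$, because a nonzero tensor of type (N) determines its null line. By continuity, this holds on all of $M$. So the restriction $S$ of $Y\mapsto\nabla_YR$ to the parallel subbundle $p^\perp$ satisfies $\nabla^{k-1}S=0$. It vanishes near $o$, hence everywhere. Thus $H_{ijl}=0$ in every chart, and we can achieve $2H=\sum A_{ij}(u)x_ix_j$. By Lemma \ref{par}, $A(u)\neq0$ for a dense set of $u$. So \eqref{rec} gives $t=\tau(u)\,du^{\otimes k}$ and $A^{(k)}=\tau A$. Theorem \ref{main} is proved. \\[.1cm]

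{\bf Proof of Corollary \ref{conj}.}
Case (c) is excluded by assumption. Suppose (b) holds and (a) does not. At a point where $t\otimes R\ne0$, the tensor $R$ spans $\W$, so $D$ is invariant under the holonomy group, which is connected. For type (N), the null line $D\cap D^\perp$ would be invariant. For type (P) with a Lorentzian plane $D$, its two null lines would be invariant. By Lemma \ref{alg}, $D$ is therefore a spacelike plane. By the local de Rham--Wu theorem \cite{Wu}, $g$ is the product of a Riemannian surface and a flat space.

In case (a) we use the classical argument with a cone, cf.\ \cite{NO,Ta,Gal}. Suppose $\nabla^mR\ne0$ is parallel, with $m\geq1$. As there is no invariant null line, every holonomy-invariant subspace of the tangent space is nondegenerate. So the holonomy representation is completely reducible, and by Chevalley's theorem so are its tensor powers. Let $U\neq0$ be the orthogonal complement of the kernel of the parallel map $Y\mapsto\nabla_Y\nabla^{m-1}R$, and let $\Pi$ be the orthogonal projection onto $U$. There is a parallel map $\sigma$ with values in $U$ such that $\sigma(\nabla_Y\nabla^{m-1}R)=\Pi Y$.

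The vector field $\xi=\sigma(\nabla^{m-1}R)$ satisfies $\nabla\xi=\Pi$, and hence $R(\xi,\cdot)=0$. By \eqref{bianchi}, the restriction $R_U$ of $R$ to $U$ satisfies $\nabla_\xi R_U=-2R_U$. Along the geodesic with $\dot\gamma(0)=\xi$ we have $\xi=(1+s)\dot\gamma$, so $R_U(s)=(1+s)^{-2}R_U(0)$ in a parallel frame. This must be a polynomial, so $R_U\equiv0$. Then $U$ is tangent to a flat local factor, and $\nabla_Y\nabla^{m-1}R=0$ for $Y\in U$. This contradicts the definition of $U$. Hence $\nabla R=0$. Corollary \ref{conj} is proved.

\begin{Rem}
One cannot require the form $\psi$ to extend to the zeros of $R$. Consider the surface $dr^2+f(r)^2d\varphi^2$ with $f''=-rf$, $f(0)=1$, $f'(0)=0$, near $r=0$. Its curvature is $K=r$, and $\nabla^2K=ff'\,d\varphi^2$ is divisible by $K$. So its product with a timelike line satisfies \eqref{rec} with $k=2$ and smooth $t$, while $\psi=dr/r$.
\end{Rem}

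{\bf Other signatures.}
In Lemmas \ref{par}--\ref{noP}, the signature was used only in the proof of Lemma \ref{alg}, for a nilpotent operator $a$. In that case, as for type (N), $R$ is nilpotent as an operator on bivectors. This leads to

\begin{Th}\label{any}
Let $g$ be a metric of any signature satisfying \eqref{rec} on a connected manifold. Suppose that at some point $\nabla^kR\ne0$ and the curvature operator is not nilpotent. Then near every point $g$ is the product of a surface and a flat space.
\end{Th}

{\bf Proof.} Both assumptions hold on an open set, and by the proof of Lemma \ref{alg} the tensor $R$ has type (P) there. By Lemma \ref{noP}, this set does not meet $M_0$. By Lemma \ref{par}, $\W$ has rank one. Hence $D$ extends to a parallel field of nondegenerate planes on $M$, and $R$ vanishes on its orthogonal complement. The local de Rham--Wu theorem gives the product. Theorem \ref{any} is proved. \\[.1cm]

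A nonzero Riemannian curvature operator is never nilpotent. So Theorem \ref{any} and the theorem of Nomizu, Ozeki and Tanno together give the result of \cite{S3} quoted in the introduction.

Finally, Theorem \ref{main} does not hold for metrics of index two. Consider
$$g=2\,du\,dv+2\,dx\,dy+2\bigl(\tau(u)\,xy+x^3\bigr)du^2,\qquad \tau=6/u^2,\quad u>0 .$$
The formula for $R$ in \eqref{brink} remains valid, and its nonzero coefficients are $H_{xx}=6x$ and $H_{xy}=\tau$. We have $\nabla^2x=\tau x\,du^2$ and $\nabla^2\tau=\tau^2du^2$, so $\nabla^2R=\tau\,du^2\otimes R\ne0$. This metric is not recurrent, since $x/\tau$ is not constant. It is not a plane wave either, since $D$ is spanned by $du$ and $\nabla_{\partial_x}R\neq0$.

\end{document}
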